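\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tk}{\tilde\kappa}
\newcommand{\dv}{\operatorname{div}}

\title{Global graph-like solutions to a multi-dimensional surface diffusion flow equation with large slopes\\ incompatible with the contact angle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the surface diffusion flow of graphs over a half space of any dimension, under contact angle and no-flux conditions. Giga and Katayama solved this problem globally in time when the initial gradient is uniformly close to a constant vector consistent with the contact angle. We show that neither closeness to a constant nor consistency is needed. It suffices that the initial graph be almost flat at every point and scale, and that its approximating planes at the boundary be the asymptotic planes of a continuous family of graph-like self-similar grooves. For perturbations of one plane this gives a necessary and sufficient condition on the slope of the plane. The key fact is that every graph-like groove is linearly stable, however large it is.
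\end{abstract}

\section{Introduction}

Let $\Omega=\R^N_+=\{x=(x',x_N)\mid x_N>0\}$ with $N\ge1$. We are concerned with hypersurfaces in $\Omega\times\R$ which move by surface diffusion, meet the wall $\partial\Omega\times\R$ at a fixed angle $\pi/2-\theta$, and carry no flux through the wall. This is the grooving model of W.~W.~Mullins \cite{Mu57}. For the graph of a function $u$, put
\[
\omega=\sqrt{1+|\nabla u|^2},\quad P(\nabla u)=I_N-\frac{\nabla u\otimes\nabla u}{\omega^2},\quad H=\dv\frac{\nabla u}{\omega},\quad J(u)=\omega P(\nabla u)\nabla H .
\]
With $\gamma=\tan\theta$ and $|\theta|<\pi/2$, the problem reads
\begin{align}
u_t+\dv J(u)&=0\quad\text{in }\Omega\times(0,T],\label{E1}\\
D_Nu-\gamma\sqrt{1+|\nabla'u|^2}&=0\quad\text{on }\partial\Omega\times(0,T],\label{E2}\\
J_N(u)&=0\quad\text{on }\partial\Omega\times(0,T].\label{E3}
\end{align}

Y.~Giga and S.~Katayama \cite[Theorem 2.1]{GK26} obtained a unique global solution with initial data $u_0$ when $|\gamma-\gamma_0|$ and $\|\nabla u_0-\gamma_0e_N\|_{L^\infty}$ are both small for some $\gamma_0$. So the initial surface has to be close to one plane, and that plane has to almost satisfy \eqref{E2}. We remove both restrictions, in every dimension.
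\begin{enumerate}
\item[(i)] (Sharp range of slopes) Smallness of $|\gamma-\gamma_0|$ can be replaced by \emph{admissibility} of $(\gamma,\gamma_0)$. This means that the one-dimensional problem has a graph-like self-similar solution, which we call a groove, with slope $\gamma_0$ at infinity. Admissibility is also necessary for unique solvability in any class that respects the symmetries of the problem.
\item[(ii)] (Admissible slopes) For each $\gamma$, the admissible $\gamma_0$ form a bounded open set. It contains an interval $I_\gamma$ which includes $\gamma$ and $[-1/\sqrt3,1/\sqrt3]$, and at whose ends the groove becomes vertical somewhere.
\item[(iii)] (Data far from every plane) The approximating plane may vary with position and scale. For instance, for every $\gamma$ there is a global solution if $\nabla u_0$ is bounded, $|D_Nu_0|\le1/\sqrt3$, and $\nabla u_0$ has sufficiently small mean oscillation.
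\item[(iv)] (Self-similar solutions and stability) In the setting of (i), homogeneous data give self-similar solutions, and asymptotically homogeneous data give asymptotically self-similar solutions.
\end{enumerate}

The closest earlier work is \cite{GK26}. For $N=1$ and small $\gamma$, a self-similar solution was constructed by T.~Asai and Y.~Giga \cite{AG14} with a linearized no-flux condition, and by T.~Asai and Y.~Kohsaka \cite{AK25} with \eqref{E3}. In the whole space, H.~Koch and T.~Lamm \cite{KL12} treated small Lipschitz data, and H.~Du and N.~K.~Yip \cite{DY23} proved stability of the resulting self-similar solutions. Large self-similar curves were computed numerically in \cite{ACFM}. Some restriction on the data is to be expected, because a graph over the line can cease to be a graph \cite{EM01}.

The method of \cite{GK26} is to linearize at a plane. If the data violate \eqref{E2} by a large amount, a large groove forms at once. The linearized operator then has large coefficients that are critical for the scaling, and we have to know that the groove is stable. We prove this by an energy estimate for the primitive of the perturbation, as suggested by the $H^{-1}$ gradient structure \cite{TC94}. The estimate rests on universal bounds for grooves, which follow from the graph property alone. Their starting point is an identity of P.~Rybka and G.~Wheeler \cite{RW}; see also \cite{GK25}. A blow-up argument in the manner of L.~Simon \cite{Si97} then turns one-dimensional stability into an estimate in $N$ dimensions, at a surface obtained by gluing grooves along the boundary. The idea that a spectral property of large self-similar solutions governs well-posedness for critical data appears in \cite{JS15} for the Navier--Stokes equations. The construction of self-similar solutions from homogeneous data goes back to \cite{GM89}.

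We leave two questions open. We do not show that all grooves lie on the branch over $I_\gamma$; our existence theorem applies to any other branch as well. For inadmissible pairs, we do not exclude non-unique solutions that are not self-similar.

Section~\ref{S2} contains the statements. Grooves are analyzed in Section~\ref{S3}, and their stability is the subject of Section~\ref{S4}. Section~\ref{S5} treats the linearized problem, and Section~\ref{S6} completes the proofs.

\section{Function spaces and main results}\label{S2}

Fix $\mu\in(0,1)$ and $T\in(0,\infty]$; for $T=\infty$, time intervals are open on the right. We write $BC^\lambda$ for the parabolic H\"older space $BC^{\lambda,\lambda/4}$. We use the scaled norms of \cite{GGK,GK26} in the equivalent form
\[
\|f\|_{Z^\lambda_\alpha}=\sup_{0<t\le T}t^{-\alpha/4}\,\|f(t^{1/4}\cdot,t\,\cdot)\|_{BC^\lambda(\overline\Omega\times[1/2,1])},\qquad Z^\lambda=Z^\lambda_0,
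\]
and likewise on $\partial\Omega$.

A \emph{groove} with root slope $\gamma$ is a function $\Phi\in C^\infty[0,\infty)$ such that
\[
U(x,t)=(4t)^{1/4}\Phi\big(x/(4t)^{1/4}\big)
\]
solves \eqref{E1}--\eqref{E3} with $N=1$. No growth condition is imposed. By Lemma~\ref{Ldecay} below, $\Phi(y)-cy$ belongs to the Schwartz class $\mathcal S$ on $[0,\infty)$ for some $c\in\R$. We then say that $\Phi$ has \emph{type} $(\gamma,c)$ and that the pair $(\gamma,c)$ is \emph{admissible}. A \emph{branch} over an interval $I$, possibly a single point, is a family of grooves $\Phi_c$ of type $(\gamma,c)$, $c\in I$, such that $c\mapsto\Phi_c-cy\in\mathcal S$ is continuous.

Fix $L>0$ and a branch with root slope $\gamma_*$ over a compact interval $I$. For $a=(a',a_N)\in\R^N$ set
\[
\langle a'\rangle=\sqrt{1+|a'|^2},\qquad c(a)=a_N/\langle a'\rangle,\qquad \mathcal K=\{a\mid |a|\le L,\ c(a)\in I\}.
\]
For $a\in\mathcal K$, let $U_{c(a)}$ be the solution generated by $\Phi_{c(a)}$, and put
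\[
W_a(x,t)=a'\cdot x'+\langle a'\rangle U_{c(a)}(x_N,t),\qquad V_a(x_N,t)=W_a(x,t)-a\cdot x .
\]
The graph of $W_a$ is a rotated cylinder over a groove. It solves \eqref{E1}--\eqref{E3} with $\gamma=\gamma_*$ and initial data $a\cdot x$.

Let $0<\eps\le1/2$. We call $u_0$ \emph{$\eps$-flat} if $\|\nabla u_0\|_{L^\infty}\le L$ and, for every $x\in\overline\Omega$ and $0<r\le T^{1/4}/\eps$, there is $a\in\R^N$ with
\begin{equation}\label{flat}
|u_0(y)-u_0(x)-a\cdot(y-x)|\le\eps r\qquad(y\in\overline\Omega,\ |y-x|\le r),
\end{equation}
where $a\in\mathcal K$ is required if $x\in\partial\Omega$.

To such data we attach an approximate solution. Fix $\eta\in C_c^\infty(\Omega)$ with $\int\eta=1$ and $\int y\eta(y)\,dy=0$; it changes sign. Fix also a smooth partition of unity $\{\chi_j\}$ on $\R^{N-1}\times(0,\infty)$ with bounded overlap, such that $\chi_j$ is supported in $\{|x'-x_j'|\le t_j^{1/4},\ t_j/2\le t\le2t_j\}$ and $|\nabla'^\ell\partial_t^m\chi_j|\le C_{\ell m}t_j^{-\ell/4-m}$. For $t_j\le 2T$, choose $a_j\in\mathcal K$ satisfying \eqref{flat} for $x=(x_j',0)$ and $r=t_j^{1/4}$. Set
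\begin{equation}\label{ubar}
\bar u(x,t)=\int u_0(x+t^{1/4}y)\eta(y)\,dy+\sum_j\chi_j(x',t)V_{a_j}(x_N,t).
\end{equation}

\begin{thm}\label{TM}
Given $N$, $\mu$, $L$ and the branch, there are $\eps^*,\delta^*>0$, independent of $T$, with the following property. If $|\gamma-\gamma_*|\le\eps\le\eps^*$ and $u_0$ is $\eps$-flat, then \eqref{E1}--\eqref{E3} has exactly one solution with initial data $u_0$ in
\[
\mathcal B=\big\{u\in C(\overline\Omega\times[0,T])\ \big|\ \|\nabla u-\nabla\bar u\|_{Z^{4+\mu}}\le\delta^*\big\}.
\]
This solution is smooth for $t>0$, and
\begin{equation}\label{Ede}
|u-u_0|\le Ct^{1/4},\qquad|\nabla^\ell\partial_t^mu|\le C_{\ell m}t^{(1-\ell-4m)/4}\quad\text{for }(\ell,m)\ne(0,0).
\end{equation}
Moreover $\|\nabla u-\nabla\bar u\|_{Z^{4+\mu}}\to0$ as $\eps\to0$, uniformly in $u_0$, $\gamma$ and $T$.
\end{thm}

The next theorem supplies the branches.

\begin{thm}\label{TG}
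For every $\gamma\in\R$, the set of $c$ such that $(\gamma,c)$ is admissible is open and bounded. There is a branch over an open interval $I_\gamma\supset\{\gamma\}\cup[-1/\sqrt3,1/\sqrt3]$ such that $\Phi_\gamma(y)=\gamma y$ and $\|\Phi_c'\|_{L^\infty}\to\infty$ as $c$ tends to either end of $I_\gamma$.
\end{thm}

For data close to one plane, Theorem~\ref{TM} takes the following form. The case $\gamma_*=\gamma_0$, $U=\gamma_0x_N$ is \cite[Theorem 2.1]{GK26}.

\begin{cor}\label{C1}
Let $T=\infty$.
\begin{enumerate}
\item[(a)] Let $U=U(x_N,t)$ be generated by any groove of type $(\gamma_*,\gamma_0)$. There are $\eps,\delta>0$ such that, if $|\gamma-\gamma_*|\le\eps$ and $\|\nabla u_0-\gamma_0e_N\|_{L^\infty}\le\eps$, then \eqref{E1}--\eqref{E3} has exactly one solution with initial data $u_0$ and $\|\nabla u-\nabla U\|_{Z^{4+\mu}}\le\delta$. It satisfies \eqref{Ede}.
\item[(b)] Put $u^\sigma(x,t)=\sigma^{-1/4}u(\sigma^{1/4}x,\sigma t)$. If $u_0$ in (a) is homogeneous of degree one, then $u^\sigma=u$ for all $\sigma>0$. If $u_0(rx)/r\to\psi(x)$ as $r\to\infty$, then $u^\sigma$ converges as $\sigma\to\infty$ to the self-similar solution with data $\psi$. The convergence is locally uniform for $t\ge0$ and locally smooth for $t>0$.
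\item[(c)] Suppose that $(\gamma,\gamma_0)$ is not admissible. Then the problem with $u_0=\gamma_0x_N$ is not uniquely solvable in any class of smooth solutions that is invariant under $u\mapsto u^\sigma$ and under translations in $x'$.
\end{enumerate}
\end{cor}

\begin{proof}[Proof of Corollary~\ref{C1} assuming Theorem~\ref{TM}]
For (a), take $I=\{\gamma_0\}$, $L=|\gamma_0|+1$ and $a_j=\gamma_0e_N$. Then $\|\nabla\bar u-\nabla U\|_{Z^{4+\mu}}\le C\eps$, so $\delta=\delta^*/2$ works for small $\eps$.

For (b) we argue as in \cite{GK26}. The hypotheses and the uniqueness class in (a) are invariant under scaling and closed under local convergence. Invariance gives the first assertion. By \eqref{Ede}, the family $\{u^\sigma\}_{\sigma\ge1}$ is precompact, and each limit as $\sigma\to\infty$ is the solution with data $\psi$.

In (c), a unique solution would be self-similar and independent of $x'$. It would thus come from a groove of type $(\gamma,\gamma_0)$.
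\end{proof}

\begin{remark}\rm
By Morrey's inequality, \eqref{flat} holds with $a$ equal to the mean of $\nabla u_0$ if $\nabla u_0$ is bounded and small in $BMO$. With $I=[-1/\sqrt3,1/\sqrt3]$, this gives statement (iii) of the introduction. An example for $N\ge2$, with arbitrary $\gamma$ and $\Lambda$ and small $\lambda>0$, is
\[
u_0(x)=\Lambda x_1\sin(\lambda\log|x|)+\tfrac12x_N\cos(\lambda\log|x|).
\]
Taking $T$ small, we also obtain a local solution whenever $\nabla u_0$ is bounded and uniformly continuous and $c(\nabla u_0)$ stays in a compact subset of $I_\gamma$ on $\partial\Omega$.
\end{remark}

\section{Structure of grooves}\label{S3}

Parametrize the graph of a groove by arc length as $X(s)$, $s\ge0$, with $X(0)=(0,-R)$. Replacing $\Phi$ by $-\Phi$ if necessary, we assume $R\ge0$. Let $\mathbf t=(\cos\vartheta,\sin\vartheta)$ and $\mathbf n=(-\sin\vartheta,\cos\vartheta)$ be the tangent and the normal, so that $|\vartheta|<\pi/2$ and $\vartheta(0)=\theta$. Put $k=\vartheta'$, $p=X\cdot\mathbf t$ and $q=X\cdot\mathbf n$. Then
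\begin{equation}\label{ode}
k''=-q,\qquad p'=1+kq,\qquad q'=-kp,\qquad k'(0)=0.
\end{equation}
With $F=|X|-p-kk'$ and $E=\frac12k'^2-kk''$, it follows that
\begin{equation}\label{ids}
(p+kk')'=1+k'^2,\qquad F'=-k'^2-\Big(1-\frac p{|X|}\Big),\qquad E'=-pk^2 .
\end{equation}
The first identity is that of \cite{RW}.

\begin{lem}\label{Lstr}
If $R=0$, then $\Phi$ is linear. Let $R>0$. Then $F>0$, and the zeros $s_j^-$ of $k'$, $s_j$ of $q$ and $s_j^+$ of $k$ form an infinite sequence
\[
0=s_1^-<s_1<s_1^+<s_2^-<s_2<\cdots,
\]
with $k<0<k'$ on $(0,s_1^+)$. We have $|k'|\le k'(s_1)$ everywhere, and $p>0$, $E\ge0$ on $[s_1,\infty)$. The angle $\vartheta$ has a limit $\theta_0\in(-\pi/2,\theta)$. The numbers $d_j=|\vartheta(s_j)-\vartheta(s_j^+)|$ satisfy
\[
|\vartheta-\theta_0|\le d_j\ \text{ on }[s_j,s_{j+1}],\qquad d_{j+1}\le \frac{d_j}{\sqrt3},\qquad d_1<\frac\pi3,
\]
and
\begin{equation}\label{range}
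\theta_0-d_1\le\vartheta\le\theta\ \text{ on }[0,\infty),\qquad \sin\frac{d_1}2\le\frac1{\sqrt3}\sin\frac{\theta-\theta_0}2 .
\end{equation}
\end{lem}

\begin{proof}
\emph{Step 1: signs.} If the nonincreasing function $F$ were negative somewhere, then $kk'\ge-F$ would force $k^2\to\infty$. This is impossible because $\vartheta$ is bounded. If $F$ vanishes somewhere, then $q=0$ from there on, and $q\equiv0$ by analyticity. Since $F(0)=R(1+\sin\theta)$ and $q(0)=-R\cos\theta$, this happens exactly when $R=0$, and then $\Phi$ is linear.

Let $R>0$. For $s>0$ the polar angle $\varphi$ of $X$ lies in $(-\pi/2,\pi/2)$, and
\[
p=|X|\cos(\varphi-\vartheta),\qquad q=|X|\sin(\varphi-\vartheta),\qquad\varphi'=-q/|X|^2 .
\]
At a zero of $q$ we therefore have $\varphi=\vartheta$, $p=|X|$ and $kk'=-F<0$. In particular the zero is simple.

Suppose that $q>0$ for all large $s$. There $k$ is strictly concave and has a bounded primitive, so $k<0<k'$ and $k\to0$. By \eqref{ids}, $p$ is eventually positive, so $q=-k''$ is eventually increasing. This contradicts $k\to0$. In the same way, $q$ is not eventually negative. Hence $q$ has infinitely many zeros.

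On $(0,s_1)$ we have $q<0$, hence $k'>0$, and hence $k(s_1)<0$. On $(s_1,s_2)$ the function $k$ is strictly concave, and $q'(s_2)<0$ gives $k(s_2)>0>k'(s_2)$. The ordering of the zeros follows by induction.

\emph{Step 2: one arc.} Fix $j$, and reverse the signs of $k$ and $q$ if $j$ is even. On $[s_j^-,s_j^+]$ put
\[
\kappa=-k,\quad A=k',\quad\delta=|\vartheta-\vartheta(s_j^+)|<\pi,\qquad\text{so that}\quad\delta'=-\kappa,\quad\kappa'=-A,\quad A'=-q .
\]
A subscript $*$ denotes the value at $s_j$. Put
\[
d=d_j,\quad\beta=\delta(s_j^-)-d,\quad M=A(s_j),\quad B=A(s_j^+),\quad b=B/M,\quad\nu=\kappa_*^2/M .
\]
From $X(s)=p_*\mathbf t(s_j)+\int_{s_j}^s\mathbf t$ we obtain
\begin{equation}\label{pq}
q\ge p_*\sin(d-\delta),\qquad p(s)=p_*\cos(d-\delta(s))+\int_{s_j}^s\cos\big(\delta(s')-\delta(s)\big)\,ds' .
\end{equation}
Integrating $(\kappa A)'=-A^2-\kappa q$ on either side of $s_j$ gives
\begin{equation}\label{D}
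\kappa_*M\le p_*(1-\cos\beta),\qquad p_*(1-\cos d)\le D:=\int_{s_j}^{s_j^+}\kappa q\,ds=\kappa_*M-\int_{s_j}^{s_j^+}A^2\,ds .
\end{equation}
Thus $d\le\beta$, so $d<\pi/2$, and $p>0$ on $[s_j,s_j^+]$ by \eqref{pq}. Since $kq\ge0$ on $[s_j^+,s_{j+1}]$, $p$ stays positive there.

On $[s_j,s_j^+]$ regard $A$ as a function of $\kappa$. Then $d(A^2)/d\kappa=2q$ is nonnegative and decreasing in $\kappa$. By concavity, $A^2/\kappa$ decreases in $\kappa$, and
\begin{equation}\label{conc}
A^2\ge B^2+(M^2-B^2)\frac\kappa{\kappa_*},\qquad2\kappa q\le A^2-B^2 .
\end{equation}
Inserting this in $\int A^2ds=\int A\,d\kappa$, we find
\begin{equation}\label{Db}
\frac{3D}{\kappa_*M}\le1-\frac{2b^2}{1+b}\le1-b^2 .
\end{equation}
From $\delta=\int_0^\kappa\kappa\,d\kappa/A$ we also get
\begin{equation}\label{dnu}
\tfrac12\nu\le d\le\tfrac23\nu,\qquad\kappa^2/\delta\text{ increases and }\kappa^{3/2}/\delta\text{ decreases in }\delta\in(0,d].
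\end{equation}
By \eqref{D} and \eqref{Db}, $\sin(d/2)\le\sin(\beta/2)/\sqrt3$. This implies $d\le\beta/\sqrt3$. As $\beta<\pi-d$, it also implies $d<\pi/3$.

\emph{Step 3: the limit.} On $[s_1,\infty)$ the function $E$ decreases, and $E(s_j)=\frac12k'(s_j)^2$. So $E\ge0$ there. The extrema of $k'$ are at the points $s_j$, so $|k'|\le|k'(s_j)|$ on $[s_j,\infty)$. On $[0,s_1]$, $k'$ increases from $0$.

Since $\varphi$ is monotone on $[s_j,s_{j+1}]$ and equals $\vartheta$ at the endpoints, the range of $\vartheta$ on this interval is the interval between $\vartheta(s_j)$ and $\vartheta(s_j^+)$. Hence $\beta\le d_j$ on the next arc, $d_{j+1}\le d_j/\sqrt3$, and $\vartheta$ and $\varphi$ have a common limit $\theta_0$. Integration by parts gives
\[
\theta_0-\vartheta(s_j)=\int_{s_j}^\infty\frac{k''}{|X|^2}\,ds=\int_{s_j}^\infty\big(k'-k'(s_j)\big)\frac{2p}{|X|^4}\,ds,
\]
whose sign is that of $-k'(s_j)$. So $\theta_0$ lies between $\vartheta(s_j)$ and $\vartheta(s_{j+1})$, and $|\vartheta-\theta_0|\le d_j$ on $[s_j,s_{j+1}]$. On the first arc, $d_1\le\beta=\theta-\vartheta(s_1)\le\theta-\theta_0$. This gives \eqref{range}.
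\end{proof}

From now on, the notation of Step 2 refers to the first arc $[0,s_1^+]$. We add
\[
\Theta=\delta(0)<\theta+\frac\pi2,\qquad S=\sin\frac\Theta2,\qquad Y=M-\frac{B^2}{2M}.
\]

\begin{lem}\label{Lbd}
If $R>0$, then $\kappa_*\le1.69\,S$, $M\le1.8\,S$ and $Y\le1.493\,S$.
\end{lem}

\begin{proof}
\emph{Step 1: use of the graph property.} Let
\[
\xi(s)=\int_0^s\sin\delta=(X(s)-X(0))\cdot\mathbf n(s_1^+).
\]
Since $X(0)\cdot\mathbf n(s_1^+)=-R\cos\vartheta(s_1^+)<0$, we have
\begin{equation}\label{graph}
p_*\sin d\le\xi_*,\qquad q(s_1^+)\le\xi(s_1^+).
\end{equation}
Put $r=\kappa_*\xi_*/M^2$ and $w=r+(1-\cos d)/M^2$. Integration by parts gives
\begin{equation}\label{share}
\int_0^{s_1^+}\xi A\,ds=1-\cos\Theta=2S^2,\qquad\int_{s_1}^{s_1^+}\xi A\,ds=wM^2 .
\end{equation}
Next,
\[
\xi_*-\int_0^{s_1}\sin(\delta-d)\,ds=2\sin\frac d2\int_d^\Theta\cos\Big(\delta-\frac d2\Big)\frac{d\delta}\kappa\ge0,
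\]
because $1/\kappa$ decreases in $\delta$ and $\sin(\delta-d/2)\ge\sin(d/2)$ on $[d,\pi]$. By \eqref{pq}, $M=\int_0^{s_1}|q|\le p_*\xi_*$. With \eqref{graph} and \eqref{dnu} this yields
\begin{equation}\label{Md}
M\sin d\le\xi_*^2,\qquad d\sin d\le\tfrac23r^2M^2 .
\end{equation}
As $d<\pi/3$, we deduce $w\le r+0.37r^2$ and $d^2/4\le0.21r^2M^2$.

By \eqref{share}, $\kappa_*\xi_*\le2S^2-2\sin^2(d/2)\le2S^2\cos^2(d/2)$. Since $\kappa_*^2\le2Md$,
\[
\kappa_*^4\le\frac{2d}{\sin d}(\kappa_*\xi_*)^2\le8S^4\,\frac{d\cos^4(d/2)}{\sin d}\le8S^4 .
\]
This is the first bound.

\emph{Step 2: $w>0.425$.} For $0<\alpha\le\pi/3$, consider
\[
\frac1{\sin\alpha}\int_0^\alpha\cos(\alpha-\delta)\sqrt{\delta/\alpha}\,d\delta=\frac{\int_0^1\sqrt{1-v}\cos(\alpha v)\,dv}{\int_0^1\cos(\alpha v)\,dv}.
\]
This ratio increases with $\alpha$, because $\cos(\alpha_2v)/\cos(\alpha_1v)$ decreases in $v$ when $\alpha_1<\alpha_2$. Using $\cos(\pi v/3)\le1-v^2/2$, we see that it is at most $\frac{62}{105}\cdot\frac{2\pi}{3\sqrt3}<0.715$.

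Now $M^2-B^2=2\int q\,d\kappa=2\int_0^dp\kappa\,d\delta$. Insert the formula \eqref{pq} for $p$, use $\kappa(\delta)\le\kappa(\alpha)\sqrt{\delta/\alpha}$ for $\delta\le\alpha\le d$, and exchange the integrals. With \eqref{graph} we obtain
\begin{equation}\label{Z}
M^2-B^2\le1.43\,(p_*\kappa_*\sin d+1-\cos d)\le1.43\,wM^2 .
\end{equation}

Put $q_+=q(s_1^+)$. On $[s_1^+,s_2^-]$ we have $q\le q_+$, so $k'\ge B-q_+(s-s_1^+)$. By \eqref{ids}, \eqref{D} and $F(s_1)=\kappa_*M$,
\begin{equation}\label{tail}
\frac{B^3}{3q_+}\le\int_{s_1^+}^\infty k'^2\,ds\le F(s_1^+)\le D .
\end{equation}
By \eqref{graph} and \eqref{dnu},
\[
\kappa_*q_+\le\kappa_*\xi_*+\int_0^d\Big(\frac d\delta\Big)^{2/3}\sin\delta\,d\delta\le wM^2+\frac{d^2}4 .
\]
Combining these estimates with \eqref{Db} and $r\le w$, we get
\[
b^3\le(w+0.21w^2)\Big(1-\frac{2b^2}{1+b}\Big).
\]
If $w\le0.425$, then \eqref{Z} gives $b\ge0.626$. The left side is then larger than $0.245$ and the right side is smaller than $0.24$. Hence $w>0.425$, and consequently $r>0.373$.

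\emph{Step 3: the interval $[0,s_1]$.} Write $s=s_1-\tau\kappa_*/M$ and $\zeta=\tau^2/2+\tau^3/6$. From $A\le M$ we get $\delta-d\le\nu(\tau+\tau^2/2)$, so $\int_s^{s_1}(\delta-d)\le\nu\zeta\kappa_*/M$. Also $\nu\le2d\le\frac52\sin d$. Use $|q|\le p_*(\delta-d)$ and $\sin\delta\le\sin d+\delta-d$, together with \eqref{graph} and \eqref{Md}. This gives
\[
A\ge M\big(1-\tfrac52r\zeta\big),\qquad\xi\ge\xi_*\big(1-r\tau-\tfrac52r\zeta\big).
\]
Suppose $r\le0.9$. The lower bound for $A$ is positive for $0\le\tau\le0.8$. Since $A(0)=0$, these $\tau$ correspond to points of $(0,s_1]$. Therefore
\[
\frac1{M^2}\int_0^{s_1}\xi A\,ds\ge r\int_0^{0.8}\big(1-r\tau-\tfrac52r\zeta\big)\big(1-\tfrac52r\zeta\big)\,d\tau\ge0.8r-0.832r^2+0.308r^3 .
\]
The cubic is increasing and exceeds $0.198$ at $r=0.373$. Put $z=1-b^2$. Then \eqref{share} and \eqref{Z} give
\[
2S^2/M^2\ge\max\{0.425,\ z/1.43\}+0.198 .
\]
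This also holds if $r>0.9$, since then $2S^2/M^2\ge w>0.9$. In particular $M\le1.8S$. Finally, $Y=M(1+z)/2$, so
\[
\frac{Y^2}{S^2}\le\frac{(1+z)^2}{2(\max\{0.425,\ z/1.43\}+0.198)}.
\]
The right side is increasing up to $z=0.60775$, where it is less than $2.08$. It is convex afterwards, and less than $2.229<1.493^2$ at $z=1$.
\end{proof}

\begin{lem}\label{Ldecay}
Every groove satisfies $\Phi-cy\in\mathcal S$ with $c=\tan\theta_0$, and $|c|$ is bounded in terms of $\gamma$. A sequence of grooves with root slope $\gamma$ and uniformly bounded derivatives has a subsequence that converges to a groove, in the sense that $c_n$ converges and $\Phi_n-c_ny$ converges in $\mathcal S$.
\end{lem}

\begin{proof}
We may assume $R>0$. All constants below depend only on $\gamma$. By the two lemmas, $|k'|\le1.8$. On each interval where $k$ has one sign, $k^2\le2\pi\max|k'|$, so $|k|\le4$. On $[0,s_0]$, with $s_0=\frac18\cos\theta$, we thus have $\cos\vartheta\ge\frac12\cos\theta$. Integrating $k''\ge R\cos\vartheta-s$ over this interval gives $R\le C$. Then \eqref{ids} gives $p\ge1$ for $s\ge C$.

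Consider an interval of length $\ell$ on which $p\ge1$ and neither $k$ nor $q$ vanishes. Up to a common change of sign, $q>0$ there.

If $k<0$, then $|k|$ is decreasing. Let $k_0$ be its value at the midpoint. On the second half, $|k|''=q\ge\ell k_0/2$. Hence $k_0\ge\ell^3k_0/16$.

If $k>0$, then $k$ is concave. Let $k_0$ be its supremum. Then $k\ge k_0/3$ on the middle third, so $-k''=q\ge\ell k_0/9$ on the first third. Hence $k_0\ge\ell^3k_0/648$.

In both cases $\ell\le9$. So every interval of length $19$ in $[C,\infty)$ contains some $s_j$, and Lemma~\ref{Lstr} yields $|\vartheta-\theta_0|\le Ce^{-s/C}$. By \eqref{ode}, all derivatives of $\vartheta$ grow at most polynomially. By interpolation, they decay exponentially. So does
\[
X\cdot(-\sin\theta_0,\cos\theta_0)=-k''\cos(\vartheta-\theta_0)+p\sin(\vartheta-\theta_0).
\]
These uniform bounds give the assertions about $\mathcal S$.

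The first coordinate $X_1$ is increasing. Hence, for $s\ge s_0$,
\[
\tfrac12s_0\cos\theta\le X_1(s)\le(s+C)\cos\theta_0+Ce^{-s/C}.
\]
Choosing $s$ large, we obtain a positive lower bound for $\cos\theta_0$.
\end{proof}

\section{A coercivity estimate}\label{S4}

The linearized flow at a groove will turn out to dissipate the quadratic form
\[
Q(\psi)=\int_0^\infty\Big\{\psi''^2-k^2\psi'^2+\Big(\frac52-kk''-\frac12k'^2\Big)\psi^2\Big\}ds-\gamma k(0)\psi'(0)^2 .
\]

\begin{prop}\label{PQ}
For every groove and every $\psi\in H^2(0,\infty)$ with $\psi(0)=0$, we have $Q(\psi)\ge0.003\int_0^\infty\psi^2ds$.
\end{prop}

\begin{proof}
The form is unchanged under $\Phi\mapsto-\Phi$, and the case $k\equiv0$ is clear. So let $R>0$. Put $m=1.58$ and $G=1.777$, so that $G^2<2m$. We shall construct a bounded, piecewise Lipschitz function $g$, with only upward jumps, such that
\begin{equation}\label{ric}
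\text{(a) }\ g'\ge g^2+k^2-2m,\qquad\text{(b) }\ mg'\ge kk''+\tfrac12k'^2,\qquad\text{(c) }\ g(0)\ge\kappa(0)\cot\Theta .
\end{equation}
This suffices. Indeed, adding $(g\psi'^2+2m\psi\psi'+mg\psi^2)'$ to the integrand of $Q$ turns it into
\[
(\psi''+g\psi'+m\psi)^2+(g'+2m-g^2-k^2)\psi'^2+\Big(mg'-kk''-\tfrac12k'^2+\tfrac52-m^2\Big)\psi^2 .
\]
A jump $[g]\ge0$ contributes $[g](\psi'^2+m\psi^2)\ge0$. The endpoint contributes $(g(0)-\gamma k(0))\psi'(0)^2$. This is nonnegative by (c), because $\gamma k(0)=\kappa(0)\cot(\theta+\pi/2)$ and $\Theta<\theta+\pi/2$. Finally, $\frac52-m^2=0.0036$.

\emph{The interval $[s_1^+,\infty)$.} Take $g=G-F/m$. By \eqref{ids} and $E\ge0$, we have $mg'\ge k'^2\ge kk''+\frac12k'^2$, which is (b).

Put $\phi=\vartheta-\theta_0$ and $e=(\cos\theta_0,\sin\theta_0)$. The function $X\cdot e-p-kk'$ is at most $F$, tends to zero, and has derivative $-k'^2-(1-\cos\phi)$. Since $|\phi|\le\pi/3$, we have $1-\cos\phi\ge4\alpha^4\phi^2$ with $\alpha=4/7$. Hence
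\[
F(s)\ge\int_s^\infty(\phi''^2+4\alpha^4\phi^2)\ge\big(2\alpha\phi'^2+4\alpha^2\phi\phi'+4\alpha^3\phi^2\big)(s)\ge\tfrac47k(s)^2 .
\]
The middle inequality comes from expanding $\int_s^\infty(\phi''+2\alpha\phi'+2\alpha^2\phi)^2\ge0$. By \eqref{tail}, \eqref{Db} and Lemma~\ref{Lbd}, $F\le D\le1.014$. Thus
\[
G^2-g^2=F\Big(\frac{2G}m-\frac F{m^2}\Big)\ge\frac74F\ge k^2,
\]
and (a) follows.

\emph{The interval $[s_1,s_1^+]$.} Here $kk''=\kappa q$. Put $\lambda_0=0.945S$, so that $m\lambda_0\ge Y$, and take
\[
g=\min\Big\{G-\lambda_0\kappa,\ \ G-\frac Dm-\frac1m\int_s^{s_1^+}\big(\kappa q+\tfrac12A^2\big)\Big\}.
\]
By \eqref{conc}, $\kappa q+\frac12A^2\le A^2-\frac12B^2\le YA$. So both functions satisfy (b). By \eqref{D} and \eqref{Db},
\[
D+\int_{s_1}^{s_1^+}\big(\kappa q+\tfrac12A^2\big)=\tfrac12\kappa_*M+\tfrac32D\le\kappa_*Y .
\]
Hence $g(s_1)=G-\lambda_0\kappa_*>0$. The jump at $s_1^+$ is upward, because $F(s_1^+)\le D$. Moreover $\kappa(1+\lambda_0^2)\le3.2S\le2G\lambda_0$, so
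\[
g^2+\kappa^2\le(G-\lambda_0\kappa)^2+\kappa^2\le G^2 .
\]
As $g'\ge0$, this gives (a).

\emph{The interval $[0,s_1]$.} Here $kk''\le0$, so (b) follows from $mg'\ge\frac12A^2$. Put
\[
\bar M=1.8S,\qquad\tk=\big(\kappa_*^2+2\bar M(\delta-d)\big)^{1/2},\qquad z=\frac{\tk^2}{2\bar M}.
\]
Then $z'=-\kappa$, and $z\le\delta$ by \eqref{dnu}. Since $d(\kappa^2)/d\delta=2A$, where $A\le\bar M$ decreases in $\delta$, we have
\begin{equation}\label{kz}
2Az\le\kappa^2\le\tk^2 .
\end{equation}

Consider $g=C_0-\lambda\tk$ on the range $\tk\le K$. We claim that (a) and (b) hold if
\begin{equation}\label{lin}
\lambda\ge0.57S,\qquad\lambda K\le C_0\le G,\qquad(C_0-\lambda K)^2+K^2\le2m+\lambda\bar M .
\end{equation}
Indeed, $g'=\lambda\bar M\kappa/\tk\ge\lambda A$ by \eqref{kz}, and $0.57S\ge\bar M/(2m)$. This gives (b). By convexity in $\tk$, we have $g^2+\tk^2\le2m+\lambda\bar M$ for $0\le\tk\le K$. Thus (a) holds when $\kappa$ is replaced by $\tk$ or by $0$. By convexity in $\kappa$, it holds in between.

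\emph{Case $\Theta\le\pi/2$.} Here $S^2\le\frac12$ and $\Theta\le\pi S/\sqrt2$, so $\tk^2\le3.6S\Theta\le8S^2$. Take
\[
K=\sqrt8\,S,\qquad\lambda=S,\qquad C_0=K(S+\cot\Theta).
\]
Using $(1-S^2)^{-1/2}\le1+S^2$, we get $C_0\le\sqrt8\,(\frac12+\frac12S^2-S^4)<1.6$. Also
\[
(C_0-\lambda K)^2+K^2=\frac2{1-S^2}\le2+4S^2\le2m+1.8S^2 .
\]
So \eqref{lin} holds. The jump at $s_1$ is upward since $\lambda\ge\lambda_0$, and $g(0)\ge K\cot\Theta$ gives (c).

\emph{Case $\Theta>\pi/2$.} Where $\tk\le2$, take $K=2$, $\lambda=0.57/S$ and $C_0=2\lambda$. These satisfy \eqref{lin}. For the jump at $s_1$ we need $\lambda(2-\kappa_*)\le G-\lambda_0\kappa_*$. This is linear in $\kappa_*$ and true at $\kappa_*=0$. At $\kappa_*=1.69S$ it reads
\[
1.14/S-0.9633+1.59705\,S^2\le1.777 .
\]
The left side is convex in $S$, and the inequality holds at $S=1/\sqrt2$ and at $S=1$. If $\tk\le2$ on the whole interval, then $g(0)\ge0$ and we are done.

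Where $\tk>2$, that is, where $z>z_0:=10/(9S)$, take $g=-\kappa h(z)$ with $h\ge0$ and $h(z_0)=0$. Then $g'\ge\kappa^2h_z$. By \eqref{kz} and $z_0\ge10/9$, conditions (a) and (b) follow from
\begin{equation}\label{h}
h_z\ge h^2+1-0.79\,z_0/z,\qquad h_z\ge0.3 .
\end{equation}
Put $z_1=\min\{\Theta,2\pi/3\}$ and $x=z-z_0$, and define
\[
h=\frac{0.3x+x^2/6}{1-0.15x^2-x^3/18}\quad(z_0\le z\le z_1),\qquad h=-\cot z\quad(z>z_1).
\]
The second piece satisfies $h_z=h^2+1$. On the first piece, $x\le0.9833$ and $h_z\ge h^2+0.3+x/3$. Also
\[
1-0.79\frac{z_0}z\le1-\frac{0.79}{1+0.9x}\le0.3+\frac x3 .
\]
So \eqref{h} holds.

It remains to check that the first piece is at most $-\cot z_1$ at $z_1$. This makes the jump of $g$ upward, and it gives (c) because $h$ is increasing and $z\le\Theta$. If $\Theta\ge2\pi/3$, the value at $z_1$ is at most $0.569<1/\sqrt3$. Otherwise put $y=\Theta-\pi/2\in(0,\pi/6)$. Then $S\le(1+y/2)/\sqrt2$, so $z_0\ge\frac\pi2(1-y/2)$ and $x\le1.7854\,y\le0.935$. On this range $h\le0.554\,x$. Hence $h(z_1)\le y\le\tan y=-\cot z_1$.
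\end{proof}

\section{Linear estimates}\label{S5}

Let $\cN_\gamma(u)$ be the triple of left sides of \eqref{E1}--\eqref{E3}, and let $\cN'(u)$ be the linearization of $\cN_{\gamma_*}$ at $u$. Put
\[
\E=Z^{5+\mu}_1,\qquad\F=Z^{1+\mu}_{-3}\times Z^{4+\mu}_0\times Z^{2+\mu}_{-2},
\]
where the last two factors live on $\partial\Omega$. Elements of $\E$ vanish at $t=0$. We write $\E(T)$ when the time interval matters.

We use V.~A.~Solonnikov's theory \cite[\S\S14--15]{So65}; see also \cite[Appendix A]{GK26}. Let $\lambda>4$ be a non-integer. Consider a uniformly parabolic scalar operator of order four, with boundary operators of orders one and three that satisfy the complementing condition uniformly. Suppose that their coefficients and the data lie in $BC^{\lambda-4}$, $BC^{\lambda-1}$ and $BC^{\lambda-3}$, respectively. Then the following hold on a finite time interval.
\begin{enumerate}
\item[(S1)] If the data vanish near the initial time, there is a unique solution in $BC^\lambda$ with zero initial value.
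\item[(S2)] A classical H\"older solution in a parabolic cylinder, interior or at the boundary, is of class $BC^\lambda$ in a smaller cylinder. Its norm there is bounded by the norms of the data and its supremum in the larger cylinder.
\end{enumerate}

Freeze $\nabla u=a$, and put $P=P(a)$ and $\mathcal L=\operatorname{tr}(P\nabla^2)$. The principal parts of $\cN'(u)$ are
\[
\partial_t+\mathcal L^2,\qquad D_N-\gamma_*\,a'\cdot\nabla'/\langle a'\rangle,\qquad(P\nabla\mathcal L)_N .
\]
If $c(a)=\gamma_*$, the second one is a positive multiple of $(P\nabla)_N$. A linear change of variables then gives $\partial_t+\Delta^2$ with the normal derivatives of $v$ and $\Delta v$, and this problem satisfies the complementing condition. The condition persists for bounded $a$ with $c(a)$ close to $\gamma_*$. Suppose that this is the case for $\nabla u$ on $\partial\Omega$, and that $\nabla u\in Z^\lambda$ for all $\lambda$. Then (S2) and scaling give
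\begin{equation}\label{sch}
\|v\|_\E\le C\big(\|\cN'(u)v\|_\F+\sup t^{-1/4}|v|\big).
\end{equation}

\begin{lem}\label{Lliou}
Let $a\in\mathcal K$. If $v\in\E(1)$ and $\cN'(W_a)v=0$, then $v=0$.
\end{lem}

\begin{proof}
\emph{Step 1: $N=1$.} Write $U=W_a$. By (S2), $v$ is smooth for $t>0$. For $x>0$, extend $U$ to $t\le0$ by its initial value, and extend $v$ by zero. By Lemma~\ref{Ldecay}, the extension of $U$ is smooth. The extension of $v$ is a continuous distributional solution of a parabolic equation with smooth coefficients, so it is smooth as well. Interior estimates on cylinders of radius $x/2$ give $|\partial_x^i\partial_t^jv|\le Cx^{1-i-4j}$ for $t\le x^4$. Integrating in time, we get
\[
|\partial_x^i\partial_t^jv|\le Ct\,x^{-3-i-4j}\qquad(t\le x^4).
\]
Hence $\psi=-\int_x^\infty v\,dx$ is well defined, $|\psi|\le Ct^{1/2}$, and $\psi_t=-J'(U)v$. The flux condition gives $\psi_t(0,t)=0$, so $\psi(0,t)=0$.

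Put $4t=e^{4\tau}$ and $\psi(e^\tau X_1(s),t)=e^{2\tau}\Psi(s,\tau)$. Then $\Psi$ and its derivatives are $O((1+s)^{-2})$, uniformly in $\tau$. Let $\rho=\Psi'$, which is the rescaled $v\cos\vartheta$. We have $k=(\sin\vartheta)_x$ and $J=k_x\cos\vartheta$. So the variations of $\vartheta$, $k$ and $J$ at fixed $x$ are, respectively,
\[
\rho'+k\rho\tan\vartheta,\qquad\rho''+k^2\rho+k'\rho\tan\vartheta,\qquad(\rho''+k^2\rho)'+(kk'+k''\tan\vartheta)\rho .
\]
Since $X_1/\cos\vartheta-k''\tan\vartheta=p$, we arrive at
\[
\Psi_\tau=-\Psi''''-(k^2\Psi')'+(p-kk')\Psi'-2\Psi,\qquad\Psi=\Psi''+\gamma_*k\Psi'=0\ \text{ at }s=0 .
\]
Multiply by $\Psi$ and use $(p-kk')'=1-2kk''-k'^2$. By Proposition~\ref{PQ},
\[
\frac12\frac d{d\tau}\int_0^\infty\Psi^2ds=-Q(\Psi)\le-0.003\int_0^\infty\Psi^2ds .
\]
The integral stays bounded as $\tau\to-\infty$, so $\Psi=0$.

\emph{Step 2: an estimate for $N=1$.} We claim that
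\begin{equation}\label{1d}
\|v\|_{\E(T)}\le C\|\cN'(U)v\|_{\F(T)}\qquad(v\in\E(T)),
\end{equation}
with $C$ independent of $T$. If not, then by \eqref{sch} there are $T_n$ and $v_n$, bounded in $\E(T_n)$, with $\|\cN'(U)v_n\|_\F\to0$ and $|v_n(x_n,t_n)|\ge t_n^{1/4}$ at some points. By scaling we may assume $t_n=1$.

If $x_n$ is bounded, a subsequence converges to a nonzero solution in $\E(1)$, which contradicts Step 1. If $x_n\to\infty$, we translate by $x_n$. In the limit we get a nonzero solution of $v_t+\mathcal L^2v=0$ in the whole space, with constant coefficients and $|v|\le Ct^{1/4}$. This is impossible, because $v(t)=e^{-(t-t_0)\mathcal L^2}v(t_0)\to0$ as $t_0\to0$.

\emph{Step 3: $N\ge2$.} For $f=f(x_N,t)$, the triple $\cN_{\gamma_*}(a'\cdot x'+\langle a'\rangle f)$ equals $\langle a'\rangle$ times the one-dimensional triple of $f$. So the terms of $\cN'(W_a)$ without tangential derivatives make up the one-dimensional operator $\cN'(U_{c(a)})$.

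All coefficients are independent of $x'$. Hence $v_\Lambda=\chi(D'/\Lambda)v$ is also a solution, where $\chi\in C_c^\infty(\R^{N-1})$ equals $1$ near the origin. Let $n(T)$ be the supremum over $x'$ of the one-dimensional $\E(T)$ norm of $v_\Lambda(x',\cdot,\cdot)$. On $v_\Lambda$, the operator $\nabla'^j$ acts as convolution with a kernel of $L^1$ norm $C\Lambda^j$. By scaling, a term with $j$ tangential derivatives therefore has norm at most $C(\Lambda T^{1/4})^jn(T)$ in the one-dimensional space $\F(T)$. Now \eqref{1d} gives
\[
n(T)\le C\sum_{j=1}^4(\Lambda T^{1/4})^j\,n(T).
\]
So $v_\Lambda=0$ for small $t$, and then for all $t\le1$ by (S1). Letting $\Lambda\to\infty$, we get $v=0$.
\end{proof}

\begin{prop}\label{Plin}
As $\eps\to0$, we have $\|\cN_{\gamma_*}(\bar u)\|_\F\to0$, uniformly in $T$ and in $\eps$-flat data. For small $\eps$, the operator $\cN'(\bar u)\colon\E\to\F$ is invertible, and its inverse is bounded uniformly in $T$ and in the data.
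\end{prop}

\begin{proof}
By \eqref{ubar}, we have $|\bar u-u_0|\le Ct^{1/4}$, and the norms of $\nabla\bar u$ in $Z^\lambda$ and of $\bar u_t$ in $Z^\lambda_{-3}$ are uniformly bounded for each $\lambda$.

Take $\eps_n\to0$, $\eps_n$-flat data $u_{0,n}$ for times $T_n$, and points $(x_n,t_n)$ with $t_n\le T_n$. Put $r_n=t_n^{1/4}$. After passing to a subsequence, either $x_{n,N}/r_n$ is bounded or it tends to infinity. Put $y_n=(x_n',0)$ in the first case and $y_n=x_n$ in the second. Consider
\begin{equation}\label{resc}
r_n^{-1}\big(\bar u_n(y_n+r_nx,\,t_nt)-u_{0,n}(y_n)\big),\qquad0<t\le1 .
\end{equation}
By \eqref{flat}, a subsequence of the rescaled initial data converges locally uniformly to a linear function $a\cdot x$. By the moment conditions on $\eta$, the rescaled first term of \eqref{ubar} converges to the same function.

In the first case $a\in\mathcal K$. Moreover, \eqref{flat} forces $a_j\to a$ uniformly over those $j$ for which the rescaled support of $\chi_j$ meets a given compact set. Since the branch is continuous, \eqref{resc} converges locally smoothly to $W_a$. In the second case the sum in \eqref{ubar} disappears in the limit, by the uniform decay of $V_{a_j}$. Then \eqref{resc} converges locally smoothly to $a\cdot x$ on $\R^N$.

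Both limits are exact solutions, and the norm of $\F$ is equivalent to a supremum of rescaled local norms. This proves the first assertion. In particular, \eqref{sch} holds uniformly for $u=\bar u$ when $\eps$ is small.

Suppose that no uniform estimate $\|v\|_\E\le C\|\cN'(\bar u)v\|_\F$ holds for small $\eps$. As in Step 2 above, we find $\eps_n\to0$ and a bounded sequence $v_n$ with $\|\cN'(\bar u_n)v_n\|_\F\to0$ and $|v_n(x_n,t_n)|\ge t_n^{1/4}$. Rescale as in \eqref{resc}. In the first case, the limit is a nonzero $v\in\E(1)$ with $\cN'(W_a)v=0$, contrary to Lemma~\ref{Lliou}. The second case is excluded as in Step 2. So the uniform estimate holds.

For surjectivity, multiply given data by a cutoff $\tilde\chi(t/t_0)$ that vanishes for $t\le t_0$ and equals $1$ for $t\ge2t_0$. Solve by (S1) on finite time intervals. The estimate bounds the solutions independently of $t_0$ and of the interval, so we may let $t_0\to0$.
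\end{proof}

\section{Proof of main results}\label{S6}

\begin{proof}[Proof of Theorem~\ref{TM}]
For $v\in\E$ write
\[
\cN_\gamma(\bar u+v)=\cN_\gamma(\bar u)+\cN'(\bar u)v+\mathcal R(v).
\]
Apart from $u_t$, each term of $\cN_\gamma(u)$ is a smooth function of $\nabla u$ times a product of higher derivatives of $u$, and has the scaling weight of the corresponding component of $\F$. The product and chain rules in H\"older spaces therefore give $\mathcal R(0)=0$ and
\[
\|\mathcal R(v_1)-\mathcal R(v_2)\|_\F\le C(\delta+\eps)\|v_1-v_2\|_\E\qquad\text{for }\|v_i\|_\E\le\delta\le1 .
\]
By Proposition~\ref{Plin} and $|\gamma-\gamma_*|\le\eps$, we have $\|\cN_\gamma(\bar u)\|_\F=o(1)$ as $\eps\to0$. Fix a small $\delta$. For small $\eps$, the map
\[
v\mapsto-\cN'(\bar u)^{-1}\big(\cN_\gamma(\bar u)+\mathcal R(v)\big)
\]
is a contraction of the closed $\delta$-ball of $\E$, and its fixed point has norm $o(1)$. This gives a solution $u=\bar u+v$, and the first estimate in \eqref{Ede}.

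Let $u\in\mathcal B$ be any solution with data $u_0$. By \eqref{E1}, the norm of $\partial_t(u-\bar u)$ in $Z^{1+\mu}_{-3}$ is at most $C\delta^*+o(1)$. Integrating from $t=0$, we get $\|u-\bar u\|_\E\le C\delta^*+o(1)$. Choose first $\delta^*$ and then $\eps^*$ small. Then this norm is at most $\delta$, and the fixed point belongs to $\mathcal B$. This proves existence and uniqueness in $\mathcal B$.

For higher regularity we treat tangential derivatives first, as in \cite{GK26}. Suppose that $u$ has uniform local bounds of order $n+\mu$, $n\ge5$, in rescaled cylinders, after subtracting constants. Applying (S2) to tangential difference quotients gives the same bounds for $\nabla'u$. Next write \eqref{E2} as
\[
D_Nu-\gamma\frac{\nabla'u}{\langle\nabla'u\rangle}\cdot\nabla'u=\frac\gamma{\langle\nabla'u\rangle}.
\]
Its coefficients and right side are now of class $n+\mu$. Move the lower order terms of \eqref{E1} and \eqref{E3} to the right. They are of class $n-3+\mu$ and $n-2+\mu$, respectively. The complementing condition holds because $c(\nabla u)=\gamma$ on $\partial\Omega$. So (S2) gives bounds of order $n+1+\mu$. Induction and scaling yield smoothness and \eqref{Ede}.
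\end{proof}

\begin{proof}[Proof of Theorem~\ref{TG}]
Boundedness of the admissible set is part of Lemma~\ref{Ldecay}. Let $\Phi$ be a groove of type $(\gamma,c_0)$. Apply Corollary~\ref{C1}(a),(b) with $N=1$ and $u_0=cx$, for $c$ near $c_0$. This gives a groove of type $(\gamma,c)$, and it is the only one of that type in a fixed neighborhood of $\Phi$. By this uniqueness and the compactness in Lemma~\ref{Ldecay}, it depends continuously on $c$. So the admissible set is open, and each groove lies on a local branch. Two branches that agree at one point agree on their common interval, because the set where they agree is open and closed.

Let $I_\gamma=(c_-,c_+)$ be the maximal interval of the branch through $\Phi_\gamma(y)=\gamma y$. Suppose that $\|\Phi_c'\|_{L^\infty}$ stays bounded along a sequence $c\to c_\pm$. By Lemma~\ref{Ldecay}, a subsequence converges to a groove. The local branch through that groove extends ours, contrary to maximality. So $\|\Phi_c'\|_{L^\infty}\to\infty$ at both ends.

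Finally, suppose that $c_-\ge-1/\sqrt3$. For $c\in(c_-,\gamma)$ we then have $-\pi/6\le\theta_0<\theta$. By Lemma~\ref{Lstr} and its mirror image, $\theta_0<\theta$ means $\Phi_c(0)<0$. So \eqref{range} applies and gives
\[
-\frac\pi2<-\frac\pi6-2\arcsin\Big(\frac1{\sqrt3}\sin\frac{\theta+\pi/6}2\Big)\le\vartheta\le\theta,
\]
where the first inequality holds because $\theta<\pi/2$. Thus $\Phi_c'$ is uniformly bounded as $c\to c_-$, a contradiction. Hence $c_-<-1/\sqrt3$. The symmetry $\Phi\mapsto-\Phi$ gives $c_+>1/\sqrt3$.
\end{proof}

\end{document}
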